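\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{Short proofs for sequential commutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

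\begin{abstract}
Two Haar unitaries in a diffuse tracial von Neumann algebra are called related if they are joined by a finite chain of Haar unitaries in an ultrapower, each commuting with the next. Kunnawalkam Elayavalli and Patchell proved that this relation has one orbit or uncountably many, and that in the first case its diameter is a finite invariant of elementary equivalence. They also showed that graph products over connected graphs of diameter at least $4$ have commutation diameter at least $4$ and are not elementarily equivalent to certain exotic non-Gamma factors. We give short, self-contained proofs of both theorems. A minimization over the unitary group replaces the central decomposition and the conjugacy theorem for ultrapowers. An elementary Hilbert space inequality replaces noncommutative $L^p$ theory. A finite linear system and Lyapunov's convexity theorem replace the lifting theorem for independent unitaries.
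\end{abstract}

\maketitle

\section{Introduction}

Approximate commutation has been used to tell II$_1$ factors apart ever since Murray and von Neumann introduced property Gamma. It is especially suited to the classification up to \emph{elementary equivalence}, where two algebras are identified if they have isomorphic ultrapowers with respect to some ultrafilters \cite{FHS,BCI}. For factors without property Gamma there are no nontrivial central sequences, and one looks instead at chains of unitaries in which consecutive terms commute. Chifan, Ioana and Kunnawalkam Elayavalli \cite{CIKE} built a non-Gamma factor with many short chains of this kind. Houdayer and Ioana \cite{HI} showed that such chains can be obstructed in free products. Kunnawalkam Elayavalli and Patchell \cite{KEP} then organized the subject around the following invariants.

Let $(M,\tau)$ be a diffuse tracial von Neumann algebra, and let $\cH(M)$ be its set of Haar unitaries. Fix a countably cofinal ultrafilter $\cU$, such as a free ultrafilter on $\mathbb N$. A \emph{path of length $k\geq1$} between unitaries $u,v\in M$ is a sequence $u=w_0,w_1,\ldots,w_k=v$ with $w_1,\ldots,w_{k-1}\in\cH(M^\cU)$ and $[w_{j-1},w_j]=0$ for $1\leq j\leq k$. For $u,v\in\cH(M)$, let $p_M(u,v)$ be the least length of such a path, with $p_M(u,u)=0$ and $p_M(u,v)=\infty$ if there is no path. Write $u\sim_M v$ when $p_M(u,v)<\infty$. The number of orbits of $\sim_M$ is denoted by $\fO(M)$, and the \emph{commutation diameter} is $\fR(M)=\sup_{u\sim_M v}p_M(u,v)$. The purpose of this paper is to simplify the proofs of the two main theorems of \cite{KEP}.

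\begin{main}[\cite{KEP}]\label{A}
Let $M$ be a diffuse tracial von Neumann algebra. Then either $\fO(M)=1$ or $\fO(M)\geq\aleph_1$. If $\fO(M)=1$, then $\fR(M)<\infty$, and $\fO(M^\cV)=1$ and $\fR(M^\cV)=\fR(M)$ for every ultrafilter $\cV$. Hence, for algebras with one orbit, $\fR$ is an invariant of elementary equivalence.
\end{main}

The original proof combines Baire's theorem with a central decomposition, the unitary conjugacy of embeddings of hyperfinite algebras into ultrapowers, and a lifting lemma for Haar unitaries. We keep Baire's theorem, as well as the idea from \cite{KEP} of writing a conjugation as a power of a small one. The other three tools are not needed. In their place we use the argument by which Hunt \cite{Hunt} proved the conjugacy of maximal tori: when $g$ minimizes $\tau(gag^*b)$, the elements $gag^*$ and $b$ commute. The proof also upgrades $\aleph_1$ to $2^{\aleph_0}$, with no separability assumption (Remark \ref{continuum}).

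The second theorem is an application to graph products. As in \cite{KEP}, the exotic factors in its statement come from the version of the construction of \cite{CIKE} for Haar unitaries, which we recall in Section \ref{construction}.

\begin{main}[\cite{KEP}]\label{B}
Let $N$ be a graph product of diffuse tracial von Neumann algebras over a connected graph of diameter at least $4$. Then $\fR(N)\geq4$, and $N$ is not elementarily equivalent to any of the exotic factors $\mathcal S_2(S_1)$. In particular, it is not elementarily equivalent to the non-Gamma factor $\mathcal S_2(L(SL_3(\Z)))$.
\end{main}

The proof in \cite{KEP} rests on two theorems of Houdayer and Ioana, and we use neither. The first is the asymptotic freeness theorem \cite[Theorem A]{HI}, which depends on the $L^p$-boundedness of the free Hilbert transforms of Mei and Ricard \cite{MR}. We replace it by the inequality in Lemma \ref{pingpong}. The cancellation behind this inequality is the one expressed by the Cotlar identity of \cite{MR} (see \cite{LX} for graph products). Our observation is that, when tested against bounded vectors, it gives the required estimate directly in $L^2$. We combine it with Popa's asymptotic orthogonality argument \cite{Popa}, in a form close to \cite[Lemma 3.1]{HI}. This also removes the real variable estimate used in \cite{KEP}, and treats all graphs at once.

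The second is the lifting theorem \cite[Theorem 5.1]{HI}, which produces exact orthogonality by successive small unitary conjugations. That method has been extended by Patchell and Shiner \cite{PS} and by Davis \cite{Davis}; see also \cite{MWY} for further lifting results. Gao, Kunnawalkam Elayavalli and Patchell \cite{GKEP} avoid lifting by changing the factor, but their paths have length $4$, whereas Theorem \ref{B} needs length $3$. We obtain exact orthogonality by solving a finite linear system and cutting down projections with Lyapunov's theorem. The idea of cutting down a projection appears, for one linear constraint, in \cite[Section 3]{CIKE}. Lyapunov's theorem is used to arrange orthogonality, for a different purpose, in \cite{ACFI}.

\subsection*{Structure of the paper}
Section 2 contains background. In Section 3 we express the existence of a path as the vanishing of a continuous function. Theorem \ref{A} is proved in Section 4 and Theorem \ref{B} in Section 5. Apart from the definitions of the algebras involved and their basic properties, we use only textbook results.

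\section{Preliminaries}

\subsection{Background and notation}\label{background}
Isomorphisms of tracial von Neumann algebras are understood to preserve the traces. We write $U(M)$ for the unitary group of $M$. Every unitary has the form $e^{ia}$ with $a=a^*$ and $\|a\|\leq\pi$. It follows that, for any ultrafilter $\cV$, every unitary in $M^\cV$ is represented by a family of unitaries in $M$. The assumption that $\cU$ is countably cofinal means that there are numbers $\ee_i>0$ with $\lim_{i\to\cU}\ee_i=0$.

Maximal abelian subalgebras of a diffuse algebra are diffuse, and a separable diffuse abelian algebra is generated by a Haar unitary. Thus every unitary in a diffuse algebra $M$ belongs to $\{u\}''$ for some $u\in\cH(M)$. Subalgebras $A,B\subset M$ are \emph{orthogonal} if $\tau(ab)=\tau(a)\tau(b)$ for all $a\in A$ and $b\in B$. A pair of unitaries is orthogonal if the algebras they generate are.

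\subsection{Lyapunov's theorem}
We need the following form of Lyapunov's convexity theorem. The proof is that of Lindenstrauss \cite{Lin}.

\begin{lem}\label{lyapunov}
Let $M$ be diffuse, $F\subset M$ a finite set, $p\in M$ a projection, and $0\leq x\leq p$. There is a projection $e\leq p$ in $M$ with $\tau(ey)=\tau(xy)$ for all $y\in F$.
\end{lem}

\begin{proof}
Take a maximal abelian subalgebra $A\subset pMp$ containing $x$. The set of $z\in A$ with $0\leq z\leq p$ and $\tau(zy)=\tau(xy)$ for all $y\in F$ is nonempty, convex and weak$^*$ compact. Let $e$ be an extreme point. If $e$ is not a projection, then $f=1_{[\ee,1-\ee]}(e)\neq0$ for some $\ee>0$. As $Af$ is infinite dimensional, it contains a self-adjoint $h\neq0$ with $\|h\|\leq\ee$ and $\tau(hy)=0$ for all $y\in F$. Then both $e+h$ and $e-h$ lie in the set, a contradiction.
\end{proof}

\subsection{The exotic factors}\label{construction}
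Start with a separable II$_1$ factor $S_1$. Given $S_k$ and an orthogonal pair $u,v\in\cH(S_k)$, adjoin Haar unitaries $w_1,w_2$ by setting
\[
\widetilde S_k=S_k*_{\{u\}''}\big(\{u\}''\mathbin{\bar\otimes}\{w_1\}''\big),\qquad
S_{k+1}=\widetilde S_k*_{\{w_1,v\}''}\big(\{w_1,v\}''\mathbin{\bar\otimes}\{w_2\}''\big).
\]
The pairs are scheduled so that a $\|\cdot\|_2$-dense set of orthogonal Haar pairs from each $S_k$ is eventually treated. The resulting factor $S=(\bigcup_kS_k)''$ is denoted by $\mathcal S_2(S_1)$ in \cite[Section 2.4]{KEP}, and it is non-Gamma when $S_1$ has property (T). (The construction first appeared in \cite{CIKE}, with pairs of unitaries of orders $2$ and $3$. Theorem \ref{B}, both here and in \cite{KEP}, concerns the Haar version just described.) We use only the following property, which holds by design.
\begin{itemize}
\item[$(*)$] $S$ is generated by an increasing sequence of diffuse subalgebras $S_k$, and every orthogonal pair in $\cH(S_k)$ is a $\|\cdot\|_2$-limit of pairs of unitaries of $S$ that are joined by paths of length $3$.
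\end{itemize}

\subsection{Graph products}
Let $(N_r)_{r\in V}$ be tracial von Neumann algebras indexed by the vertices of a simple graph. A product $x_1\cdots x_n$, with $n\geq1$ and letters $x_j\in N_{r_j}\ominus\C$, is \emph{reduced} if any two letters at the same vertex are separated by a letter at a different, non-adjacent vertex. The graph product $N$ is generated by the $N_r$, algebras at adjacent vertices commute, and reduced products have trace zero \cite{CF}. For $W\subset V$, let $N_W$ be the von Neumann algebra generated by $\{N_r:r\in W\}$. Then $1$ and the reduced products over $W$ span a weakly dense $*$-subalgebra $\cA_W$ of $N_W$, and reduced products with a letter outside $W$ are orthogonal to $N_W$. The next fact is standard, and we include the argument for completeness.

\begin{lem}\label{split}
Let $V=V_1\cup V_2$ and $V_0=V_1\cap V_2$. If no edge joins $V_1\setminus V_0$ to $V_2\setminus V_0$, then $N=N_{V_1}*_{N_{V_0}}N_{V_2}$.
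\end{lem}

\begin{proof}
Let $X_i=\cA_{V_i}\cap\ker E_{N_{V_0}}$. This is an $\cA_{V_0}$-bimodule, spanned by the reduced products over $V_i$ with a letter outside $V_0$. By commuting letters, such a product can be written as $yb$. Here $b$ is $1$ or a reduced product over $V_0$, and $y$ is a reduced product in which every letter adjacent to all later letters lies outside $V_0$. Working from left to right and absorbing each $b$ into the next factor, we write any alternating product from $X_1$ and $X_2$ as a linear combination of terms $y_1\cdots y_nb$ with blocks of this form.

These terms are reduced. Otherwise two letters at a vertex $r$ have only letters adjacent to $r$ between them. They lie in different blocks, so the first lies in some $y_j$ and $r\notin V_0$. The second then lies neither in $b$ nor in $y_{j+1}$, so $j<n$ and all of $y_{j+1}$ lies between them. This is impossible, since $y_{j+1}$ has a letter outside $V_0$ on the opposite side from $r$. Thus $E_{N_{V_0}}$ vanishes on alternating products from $X_1$ and $X_2$, and the lemma follows by Kaplansky's density theorem.
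\end{proof}

\section{The relation $\sim_M$ and the defect of a pair}

Throughout Sections 3 and 4, $M$ is diffuse. The function $p_M$ is symmetric, satisfies the triangle inequality, and is invariant under simultaneous conjugation by $U(M)$. Since terms of a path may be repeated, $p_M(u,v)\leq k$ holds for a given $k\geq1$ exactly when there is a path of length $k$.

We encode this condition in a formula, as is customary in continuous logic \cite{FHS}. Penalizing the moments of the intermediate unitaries means that we never have to lift Haar unitaries to Haar unitaries.

\begin{defn}
For $k\geq1$ and $u,v\in U(M)$, put
\[
D_k^M(u,v)=\inf\Big(\sum_{j=1}^k\|[w_{j-1},w_j]\|_2+\sum_{j=1}^{k-1}\sum_{m\geq1}2^{-m}|\tau(w_j^m)|\Big),
\]
where the infimum is over $w_0,\ldots,w_k\in U(M)$ with $w_0=u$ and $w_k=v$.
\end{defn}

\begin{lem}\label{defect}
The following hold for unitaries in $M$.
\begin{enumerate}
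\item $|D^M_k(u,v)-D^M_k(u',v')|\leq2\|u-u'\|_2+2\|v-v'\|_2$.
\item $D_k^{M^\cV}((u_i),(v_i))=\lim_{i\to\cV}D_k^M(u_i,v_i)$ for every ultrafilter $\cV$.
\item $D_k^M(u,v)=0$ if and only if there is a path of length $k$ from $u$ to $v$.
\item If $D_k^M(u,v)=0$, then $D_k^M(u',v')=0$ for all unitaries $u'\in\{u\}''$ and $v'\in\{v\}''$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the triangle inequality. The expression inside the infimum passes to ultralimits, because the series converges uniformly. Lifting unitaries from $M^\cV$ therefore gives $\geq$ in (2), and choosing almost optimal unitaries in each coordinate gives $\leq$. If there is a path, then $D_k^M(u,v)=D_k^{M^\cU}(u,v)=0$. Conversely, if $D_k^M(u,v)=0$, choose unitaries in coordinate $i$ for which the expression is less than $\ee_i$, where $\lim_{i\to\cU}\ee_i=0$. They define a path, which proves (3). The same intermediate terms give a path from $u'$ to $v'$, which proves (4).
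\end{proof}

\section{Single orbit and finite diameter}

The proof of Theorem \ref{A} needs two lemmas. The first is Hunt's argument \cite{Hunt}, with an ultrapower in place of compactness.

\begin{lem}\label{hunt}
For all $u,v\in U(M)$ we have $\inf_{g\in U(M)}\|[gug^*,v]\|_2=0$.
\end{lem}

\begin{proof}
Write $u=e^{ia}$ and $v=e^{ib}$ with $a,b\in M$ self-adjoint. Let $(g_n)$ be a minimizing sequence for the real function $f(g)=\tau(gag^*b)$ on $U(M)$, and let $\omega$ be a free ultrafilter on $\mathbb N$. Since unitaries lift, $g=(g_n)$ minimizes $f$ on $U(M^\omega)$. Put $a'=gag^*$ and $c=[a',b]$. Then $c^*=-c$, so
\[
0=\frac{d}{dt}\Big|_{t=0}f(e^{tc}g)=\tau([c,a']b)=\tau(c[a',b])=-\|c\|_2^2.
\]
Hence $gug^*$ commutes with $v$, that is, $\lim_{n\to\omega}\|[g_nug_n^*,v]\|_2=0$.
\end{proof}

Fix $u\in\cH(M)$, and give $U(M)$ the complete metric defined by the operator norm. For $u_0\in\cH(M)$ and $k\geq1$, the set
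\[
F(u_0,k)=\{g\in U(M):p_M(u_0,gug^*)\leq k\}
\]
is closed, by Lemma \ref{defect}(1) and (3).

\begin{lem}\label{interior}
If some $F(u_0,k)$ has an interior point, then $p_M$ is bounded on $\cH(M)\times\cH(M)$.
\end{lem}

\begin{proof}
Choose $g_0\in U(M)$ and $m\geq1$ such that $g_0h\in F(u_0,k)$ for all unitaries $h$ with $\|h-1\|\leq\pi/m$. Let $\ell(g)=p_M(u,gug^*)$. Conjugation invariance gives $\ell(gh)\leq\ell(g)+\ell(h)$, and also
\[
\ell(h)=p_M(g_0ug_0^*,\,g_0huh^*g_0^*)\leq2k\qquad\text{if }\|h-1\|\leq\pi/m.
\]
Every unitary is the $m$-th power of such an $h$, so $\ell\leq K:=2km$ on $U(M)$. For $v\in\cH(M)$ and $g\in U(M)$, the fact that $gug^*$ is Haar now gives
\[
D^M_{K+1}(u,v)\leq D^M_K(u,gug^*)+\|[gug^*,v]\|_2=\|[gug^*,v]\|_2.
\]
By Lemma \ref{hunt}, $D^M_{K+1}(u,v)=0$. Thus $p_M(u,v)\leq K+1$ for every $v$, and $p_M\leq2K+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
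Suppose that there are at most countably many orbits, with representatives $u_j$. The closed sets $F(u_j,k)$ cover $U(M)$, so by Baire's theorem one of them has an interior point. Lemma \ref{interior} gives $\fO(M)=1$ and $\fR(M)<\infty$.

Now let $k\geq1$. By Lemma \ref{defect}(3), the statement ``$\fO(M)=1$ and $\fR(M)\leq k$'' says that $D_k^M$ vanishes on all pairs of Haar unitaries. By Lemma \ref{defect}(4) and Section \ref{background}, this is equivalent to $D_k^M$ vanishing on all pairs of unitaries. By Lemma \ref{defect}(2), $D_k^M$ vanishes identically if and only if $D_k^{M^\cV}$ does. So the statement holds for $M$ if and only if it holds for $M^\cV$. As $\fR$ is always at least $1$, the remaining assertions follow.
\end{proof}

\begin{remark}\label{continuum}
Mycielski's construction \cite{Myc} shows that $\fO(M)>1$ implies $\fO(M)\geq2^{\aleph_0}$. Indeed, all the sets $F(u_0,k)$ are then nowhere dense. We build a binary tree of nested closed balls in $U(M)$, with radii tending to zero, such that $p_M(gug^*,huh^*)>n$ whenever $g$ and $h$ lie in different balls of level $n$. To pass to level $n$, choose the new centers one at a time in the interiors of their parent balls, avoiding $F(gug^*,n)$ for every center $g$ already chosen at this level. Small balls about these centers work, since $D_n^M>0$ is an open condition. The branches give $2^{\aleph_0}$ pairwise unrelated conjugates of $u$. In particular, if $M$ is separable, then $\fO(M)$ is $1$ or $2^{\aleph_0}$.
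\end{remark}

\section{Graph products and the exotic factors}

We show that a graph product as in Theorem \ref{B} contains a free pair of Haar unitaries with $D_3>0$, while $D_3$ vanishes asymptotically on almost free pairs in the exotic factors.

\subsection{Long paths in amalgamated free products}

\begin{prop}\label{long}
Let $M=M_1*_BM_2$ be a tracial amalgamated free product. Let $u\in\cH(M_1)$ and $v\in\cH(M_2)$ each be freely independent from $B$ with respect to $\tau$. Then there is no path of length $3$ from $u$ to $v$.
\end{prop}

A \emph{word} is a nonempty product of elements taken alternately from $M_1\ominus B$ and $M_2\ominus B$. Let $W_{ij}$ be the span of the words that start in $M_i$ and end in $M_j$. The orthogonal sum $B+\sum_{i,j}W_{ij}$ is a weakly dense $*$-subalgebra of $M$. Let $P_i$ be the projection of $L^2(M)$ onto the closure of $W_{i1}+W_{i2}$, and put $P_i^\perp=1-P_i$. Then $P_1P_2=0$.

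We let $M$ act on $L^2(M)$ by left multiplication, and write $P_i(x)$ for the image of the vector $x$. The algebra $B$ commutes with each $P_i$, and concatenation of words shows that
\begin{equation}\label{concat}
W_{ij}\cdot\ran P_j^\perp\subset\ran P_i.
\end{equation}
The key lemma says that an approximate form of \eqref{concat} holds for contractions, with errors measured only in $\|\cdot\|_2$.

\begin{lem}\label{pingpong}
For all $x,y\in M$ with $\|x\|,\|y\|\leq1$,
\[
\|P_1^\perp(xy)\|_2^2\leq\|P_1(y)\|_2+3\|P_1^\perp(x)\|_2+3\|P_1^\perp(x^*)\|_2.
\]
\end{lem}

\begin{proof}
By Kaplansky's density theorem we may assume that $x=b+\sum_{i,j}x_{ij}$ with $b\in B$ and $x_{ij}\in W_{ij}$. Write $P=P_1$ and $Q=P_1^\perp$. Since $P\leq P_2^\perp$, \eqref{concat} gives the operator identities
\[
Qx_{11}Q=0,\qquad Q(b+x_{12})P=0,\qquad Px_{21}Q=0,\qquad Px_{22}P=0.
\]
Substituting $P=1-Q$ and adding, we obtain
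\begin{equation}\label{cotlar}
QxQ=Q(b+x_{12}+x_{22})+(x_{21}+x_{22})Q-x_{22}.
\end{equation}
Each term on the right contains at most one $Q$. Put $z=xy$. As $y$ and $z$ are contractions, for every $a\in M$ the three numbers
\[
\langle Q(ay),z\rangle,\qquad\langle aQ(y),z\rangle=\langle Q(y),a^*z\rangle,\qquad\langle ay,z\rangle
\]
have modulus at most $\|a\|_2$. The three coefficients in \eqref{cotlar} have $2$-norm at most $\|x-x_{11}\|_2$. Hence
\[
\|Q(z)\|_2^2=\langle(QxP)(y),z\rangle+\langle(QxQ)(y),z\rangle\leq\|P(y)\|_2+3\|x-x_{11}\|_2.
\]
Finally, $Q(x)=b+x_{21}+x_{22}$ and $Q(x^*)=(b+x_{12}+x_{22})^*$, so $\|x-x_{11}\|_2\leq\|Q(x)\|_2+\|Q(x^*)\|_2$.
\end{proof}

The next lemma is a version of Popa's argument \cite{Popa}.

\begin{lem}\label{wander}
Let $u\in\cH(M_1)$ be freely independent from $B$. If $x=(x_i)\in M^\cU$ commutes with $u$ and $\tau(x)=0$, then $\lim_{i\to\cU}\|P_1^\perp(x_i)\|_2=0$.
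\end{lem}

\begin{proof}
Let $K=\ran P_1^\perp\ominus\C1$. This is the closed span of $B\ominus\C$ and the words that start in $M_2$. Let $T$ be the unitary $\xi\mapsto u\xi u^*$ on $L^2(M)$, and let $k\neq0$. By freeness, $u^k\in M_1\ominus B$ and $u^kbu^{-k}\in M_1\ominus B$ for $b\in B\ominus\C$. If $\xi$ is a word starting in $M_2$, then $\xi u^{-k}$ is a sum of such words, so $u^k\xi u^{-k}\in\ran P_1$. Thus $T^kK\perp K$ for $k\neq 0$, and the spaces $T^kK$ are pairwise orthogonal.

Let $P_K$ be the projection onto $K$. Since $x$ commutes with $u$, for every $n\geq1$ we have
\[
n\lim_{i\to\cU}\|P_K(x_i)\|_2^2=\lim_{i\to\cU}\sum_{k=1}^n\|P_K(T^{-k}x_i)\|_2^2\leq\|x\|_2^2.
\]
So $P_K(x_i)\to0$ along $\cU$. The remaining component of $P_1^\perp(x_i)$ is $\tau(x_i)1$, which also tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{long}]
Let $x=(x_i)$ and $y=(y_i)$ be Haar unitaries in $M^\cU$ that commute with $u$ and $v$ respectively, and choose $x_i,y_i$ unitary. By Lemma \ref{wander} and its symmetric version, the vectors
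\[
P_1^\perp(x_i),\quad P_1^\perp(x_i^*),\quad P_2^\perp(y_i),\quad P_2^\perp(y_i^*)
\]
tend to $0$ along $\cU$. Hence so do $P_2(x_i)$ and $P_1(y_i)$. Lemma \ref{pingpong} and its symmetric version give $P_1^\perp(x_iy_i)\to0$ and $P_2^\perp(y_ix_i)\to0$. Therefore the unitaries $xy$ and $yx$ are orthogonal vectors, and $[x,y]\neq0$.
\end{proof}

\begin{remark}
Applied repeatedly from right to left along an alternating product, Lemma \ref{pingpong} also reproves \cite[Theorem A]{HI} for two algebras.
\end{remark}

\subsection{Short paths in the exotic factors}
In this subsection $S$ is a tracial von Neumann algebra with property $(*)$ from Section \ref{construction}, and $D=D_3^S$.

\begin{prop}\label{short}
If the joint $*$-moments of $u_n,v_n\in U(S)$ converge to those of two free Haar unitaries, then $D(u_n,v_n)\to0$.
\end{prop}

We first deal with exactly orthogonal pairs of finite spectrum.

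\begin{lem}\label{finite}
If $A,B\subset S_k$ are orthogonal finite dimensional abelian unital $*$-subalgebras, then $D$ vanishes on $U(A)\times U(B)$.
\end{lem}

\begin{proof}
Let $p$ be a minimal projection of $A$. Lemma \ref{lyapunov}, applied in $S_k$ to $x=p/2$, gives a projection $e\leq p$ with $\tau(eb)=\tau(p)\tau(b)/2$ for all $b\in B$. So we can halve every minimal projection of $A$ and keep orthogonality to $B$. Do this alternately to $A$ and to $B$. The two increasing sequences generate orthogonal separable diffuse abelian subalgebras $\{u\}''\supset A$ and $\{v\}''\supset B$, where $u,v\in\cH(S_k)$. By $(*)$ and Lemma \ref{defect}(1) and (3), $D(u,v)=0$. Now apply Lemma \ref{defect}(4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
By Kaplansky's density theorem and Lemma \ref{defect}(1), we may assume that $u_n,v_n\in S_{k(n)}$ for some $k(n)$. Fix $m\geq2$ and let $\zeta=e^{2\pi i/m}$. Suppressing $n$ from the notation, let $p_1,\ldots,p_m$ and $q_1,\ldots,q_m$ be the spectral projections of $u_n$ and $v_n$ for the half-open arcs from $\zeta^{j-1}$ to $\zeta^j$. The endpoints of the arcs have Haar measure zero. So the joint moments of these projections converge, as $n\to\infty$, to those of two free partitions of unity into projections of trace $1/m$. In particular,
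\[
\tau(q_r)\to\frac1m,\qquad\tau(p_jq_lp_jq_r)\to\frac{\delta_{lr}}{m^3}+\frac{m-1}{m^4}.
\]

Fix $j$ and consider the real linear system
\[
\sum_{l=1}^m\beta_l\,\tau(p_jq_lp_jq_r)=\frac{\tau(q_r)}m\qquad(1\leq r\leq m).
\]
The limiting matrix is positive definite, and the limiting system is solved by $\beta_1=\cdots=\beta_m=1$. Hence for large $n$ the system has a solution with all $\beta_l>0$, and $\beta:=\max_l\beta_l\to1$. The element $x=\beta^{-1}\sum_l\beta_l\,p_jq_lp_j$ satisfies $0\leq x\leq p_j$. Lemma \ref{lyapunov} provides a projection $e_j\leq p_j$ in $S_{k(n)}$ with
\[
\tau(e_jq_r)=\tau(xq_r)=\frac{\tau(q_r)}{m\beta}\qquad(1\leq r\leq m).
\]
Summing over $r$ gives $\tau(e_j)=1/(m\beta)$. Thus $\tau(e_jq_r)=\tau(e_j)\tau(q_r)$ and $\tau(e_j)\to1/m$.

Do this for every $j$, and put $e=1-\sum_je_j$, so that $\tau(e)\to0$. The algebras spanned by $e,e_1,\ldots,e_m$ and by $q_1,\ldots,q_m$ are exactly orthogonal. By Lemma \ref{finite}, $D(u',v')=0$ for the unitaries
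\[
u'=e+\sum_j\zeta^je_j,\qquad v'=\sum_j\zeta^jq_j.
\]
We have $\|u_n-u'\|_2\leq2\pi/m+2\|e\|_2$ and $\|v_n-v'\|_2\leq2\pi/m$. So Lemma \ref{defect}(1) gives $\limsup_nD(u_n,v_n)\leq8\pi/m$, and $m$ was arbitrary.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{B}]
Let $d$ be the graph distance on the vertex set $V$. Choose vertices $s,t$ with $d(s,t)\geq4$ and Haar unitaries $u\in N_s$ and $v\in N_t$. Choosing a Haar unitary at each intermediate vertex of a path from $s$ to $t$ shows that $u\sim_Nv$. Put
\[
V_1=\{r:d(s,r)\leq2\},\qquad V_2=\{r:d(s,r)\geq2\},\qquad V_0=V_1\cap V_2.
\]
By Lemma \ref{split}, $N=N_{V_1}*_BN_{V_2}$ with $B=N_{V_0}$. Each of $s\in V_1$ and $t\in V_2$ is at distance at least $2$ from $V_0$, so each of $u$ and $v$ is freely independent from $B$. Proposition \ref{long} gives $4\leq p_N(u,v)<\infty$. Hence $\fR(N)\geq4$, and $c:=D_3^N(u,v)>0$ by Lemma \ref{defect}(3).

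Now let $S$ have property $(*)$, and suppose that $\theta:N^\cW\to S^\cV$ is an isomorphism for some ultrafilters $\cW$ and $\cV$. Write $\theta(u)=(u_i)$ and $\theta(v)=(v_i)$ with $u_i,v_i\in U(S)$. Since $s$ and $t$ are not adjacent, $u$ and $v$ are free. So the joint $*$-moments of $(u_i,v_i)$ converge along $\cV$ to those of two free Haar unitaries. Moreover, $\lim_{i\to\cV}D_3^S(u_i,v_i)=c$ by Lemma \ref{defect}(2). There are only countably many moments, so we can choose indices $i_1,i_2,\ldots$ along which the moments converge to the same limits and $D_3^S(u_{i_n},v_{i_n})>c/2$. This contradicts Proposition \ref{short}.
\end{proof}

\begin{thebibliography}{ACFI26}

\bibitem[ACFI26]{ACFI} J. F. Ariza Mej\'ia, I. Chifan, A. Fern\'andez Quero and A. Ioana, \emph{Amenable absorption in von Neumann algebras of hyperbolic groups}, arXiv:2606.10105.

\bibitem[BCI17]{BCI} R. Boutonnet, I. Chifan and A. Ioana, \emph{II$_1$ factors with nonisomorphic ultrapowers}, Duke Math. J. \textbf{166} (2017), 2023--2051.

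\bibitem[CF17]{CF} M. Caspers and P. Fima, \emph{Graph products of operator algebras}, J. Noncommut. Geom. \textbf{11} (2017), 367--411.

\bibitem[CIKE23]{CIKE} I. Chifan, A. Ioana and S. Kunnawalkam Elayavalli, \emph{An exotic II$_1$ factor without property Gamma}, Geom. Funct. Anal. \textbf{33} (2023), 1243--1265.

\bibitem[Dav26]{Davis} E. Davis, \emph{Finite-order independence: stability, lifting, and strong convergence}, arXiv:2611.41877.

\bibitem[FHS14]{FHS} I. Farah, B. Hart and D. Sherman, \emph{Model theory of operator algebras III: elementary equivalence and II$_1$ factors}, Bull. Lond. Math. Soc. \textbf{46} (2014), 609--628.

\bibitem[GKEP25]{GKEP} D. Gao, S. Kunnawalkam Elayavalli and G. Patchell, \emph{3-handle construction on II$_1$ factors}, arXiv:2504.02003.

\bibitem[HI24]{HI} C. Houdayer and A. Ioana, \emph{Asymptotic freeness in tracial ultraproducts}, Forum Math. Sigma \textbf{12} (2024); arXiv:2309.15029.

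\bibitem[Hun56]{Hunt} G. A. Hunt, \emph{A theorem of \'Elie Cartan}, Proc. Amer. Math. Soc. \textbf{7} (1956), 307--308.

\bibitem[KEP25]{KEP} S. Kunnawalkam Elayavalli and G. Patchell, \emph{Sequential commutation in tracial von Neumann algebras}, J. Funct. Anal. \textbf{288} (2025), Paper No. 110719; arXiv:2311.06392.

\bibitem[Lin66]{Lin} J. Lindenstrauss, \emph{A short proof of Liapounoff's convexity theorem}, J. Math. Mech. \textbf{15} (1966), 971--972.

\bibitem[LX26]{LX} X.-Q. Lu and R. Xia, \emph{Hilbert transforms on graph products of finite von Neumann algebras}, arXiv:2607.00194.

\bibitem[MR17]{MR} T. Mei and \'E. Ricard, \emph{Free Hilbert transforms}, Duke Math. J. \textbf{166} (2017), 2153--2182.

\bibitem[MWY26]{MWY} M. Ma, W. Wu and Y. Ye, \emph{Orthogonal lifting and amenability in ultrapowers}, arXiv:2611.29924.

\bibitem[Myc64]{Myc} J. Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. \textbf{55} (1964), 139--147.

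\bibitem[Pop83]{Popa} S. Popa, \emph{Maximal injective subalgebras in factors associated with free groups}, Adv. Math. \textbf{50} (1983), 27--48.

\bibitem[PS26]{PS} G. Patchell and A. Shiner, \emph{Lifting for $N$-independent sets in II$_1$ factors}, arXiv:2609.10087.

\end{thebibliography}

\end{document}
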